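# A Short Proof of a Sharp Guarantee for Vector-Aware Best-Fit in Multidimensional Online Resource Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit online generalized assignment with $D$ resource budgets per server and independent, nonstationary arrivals. Wang, Li and Yan proved that their Vector-Aware Best-Fit policy earns the fraction $R(D)=\max\{1/(2D+1+e^{-2D}),\,4/(7D+8.056)\}$ of a linear-programming bound on the offline optimum. Their proof uses a separate argument for each term. We give a single short proof that uses one invariant and a union bound, and that does not classify requests by size. It gives the same policy the ratio $1/(D+2+e^{-2})$, which equals $R(D)$ for $D=1$ and exceeds it for every $D\ge2$. The policy cannot sustain a larger constant acceptance probability on all instances.

## 1 Introduction

A provider of large language model services must decide which agent sessions to admit and where to run them. An admitted session draws on several budgets at once, such as tokens and tool calls, and the decision is made before later demand is seen. Wang, Li and Yan (2023), henceforth WLY, formalize this as the multidimensional online generalized assignment problem (MOGAP).

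Their policy, Vector-Aware Best-Fit (VABF), routes requests according to a linear program (LP). It then accepts every routed request with a prescribed probability $\gamma$, the *acceptance target*. The main theorem of WLY states that the target

$$R(D)=\max\left\{\frac1{2D+1+e^{-2D}},\ \frac4{7D+8.056}\right\}$$

can always be met. VABF therefore earns $R(D)$ times the LP value.

The challenge is to show that each server stays empty with probability at least $\gamma$. WLY summarize a load vector by scalar quantities and prove two bounds on this probability. The first extends an invariant of Jiang, Ma and Zhang (2024), henceforth JMZ, and optimizes an integral over all load thresholds. The second tracks a cumulative scalar load, a count of heavy assignments and a compensation term. It needs two more invariants, a weighting of three load regions and a numerical estimate of a root.

We ask *whether one argument can replace both bounds*. It can, if each resource coordinate is given its own threshold.

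### 1.1 Our Contributions

**A single short proof.** We compare the two boxes $[\mathbf0,\mathbf x]$ and $[\mathbf0,\mathbf1-\mathbf x]$. A request from either box fits on any load from the other. As a result, the two boxes cannot both carry much probability on nonzero loads (Lemma 2). A suitable choice of $\mathbf x$ also leaves little probability outside each box (Lemma 3). These two facts bound the probability that the server is nonempty.

The argument needs no heavy and light classes, auxiliary processes, region weights or numerical constants. It uses no result of WLY, of JMZ or of any other paper.

**A stronger guarantee.** The proof certifies every target up to

$$R^*(D)=\frac1{D+2+e^{-2}}$$

(Theorem 1), and no larger constant target is feasible on all instances (Proposition 2). WLY (Section 4.2) show that no online policy can guarantee more than $1/(D+2)$ of the LP value. Table 1 compares the three bounds.

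*Table 1: Ratios relative to the LP value.*

| Bound | $D=1$ | $D=2$ | $D=5$ | $D=10$ |
|---|---|---|---|---|
| VABF guarantee $R(D)$ (WLY) | 0.319 | 0.199 | 0.093 | 0.051 |
| VABF guarantee $R^*(D)$ (Theorem 1) | 0.319 | 0.242 | 0.140 | 0.082 |
| Upper bound $1/(D+2)$ (WLY) | 0.333 | 0.250 | 0.143 | 0.083 |

### 1.2 Related Work

**Online knapsack and contention resolution.** The acceptance step of VABF is an online contention resolution scheme, a notion due to Feldman, Svensson and Zenklusen (2021). For $D=1$, JMZ introduce the best-fit rule and prove the tight ratio $1/(3+e^{-2})$. Lemma 2 specializes to their invariant when $D=1$, and its exponential form is their idea. Ma, MacRury and Stein (2025) simplify the one-dimensional scheme by observing that it is enough to prefer nonempty states to the empty state. We use only this priority as well.

**Multidimensional allocation.** The model, the LP, the policy and the reduction to the empty-state probability of one server are taken from WLY, who build on JMZ. Our additions are the invariant for arbitrary complementary boxes, its proof through inequalities that are linear in the load distribution, and the balanced choice of thresholds. In other models, Naori and Raz (2019) obtain $e^{-1/4}/(4D+2)$ under random arrival order. Bayrak, Pınar and Vohra (2026) give an LP-based proof of the ratio $1/(D+1)$ for divisible requests under $D$ constraints.

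**Vector packing.** The factor $D+1$ is classical in deterministic packing. It appears for list scheduling with $D$ resources (Garey and Graham, 1975) and for vector packings in which no two bins can be merged (Kou and Markowsky, 1977). These results suggested the order of our bound, and Lemma 3 can be viewed as a probabilistic counterpart of them. The greedy choice of signs in its proof is a standard device.

Section 2 gives the model, Section 3 the policy and its analysis, and Section 4 the limit on constant targets. Appendix A proves the three lemmas, and Appendix B proves Proposition 2.

### 1.3 Notations

Bold letters denote vectors, and $x^d$ is coordinate $d$ of $\mathbf x$. We write $\mathbf x\le\mathbf y$ if $x^d\le y^d$ for every $d$, and $\mathbf x\not\le\mathbf y$ otherwise. The vectors $\mathbf0$ and $\mathbf1$ have all coordinates equal to zero and one, respectively.

## 2 Model

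An instance has finite sets $U$ of servers and $V$ of request types, and a set $E\subseteq U\times V$ of compatible pairs. One request arrives at each epoch $t=1,\dots,T$. It has type $v$ with known probability $p_{vt}$, independently of all other epochs. A type with no compatible server models an epoch without demand. We put $\mu_v=\sum_tp_{vt}$ and discard types with $\mu_v=0$.

On arrival, a request is either rejected or assigned permanently to a compatible server. Assigning type $v$ to server $u$ earns $w_{uv}\ge0$ and adds a nonzero vector $\mathbf s_{uv}\in[0,1]^D$ to the load of $u$. Every load must remain at most $\mathbf1$.

Here $D\ge1$ is the largest number of resource coordinates at a server, counted after any removal of redundant coordinates. Servers with fewer coordinates are padded with zeros. We write $\mathrm{ALG}$ for a policy's total reward. We write $\mathrm{OPT}$ for the expected reward of the best allocation chosen with knowledge of all arrivals.

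## 3 LP Relaxation and Vector-Aware Best-Fit Algorithm

Sections 3.1 and 3.2 restate the LP and the policy of WLY for a constant target. Section 3.3 gives the new analysis.

### 3.1 LP Relaxation

Let $Z_{\mathrm{LP}}$ be the maximum of $\sum_{(u,v)\in E}w_{uv}z_{uv}$ over nonnegative vectors $\mathbf z$ indexed by $E$, subject to

$$\sum_u z_{uv}\le\mu_v\quad\text{for all }v,\tag{1}$$

$$\sum_v s_{uv}^dz_{uv}\le1\quad\text{for all }u,d,\tag{2}$$

$$\sum_{v:\,s_{uv}^d>1/2}z_{uv}\le1\quad\text{for all }u,d.\tag{3}$$

We keep (3) only to match the LP of WLY. Theorem 1 and its proof also hold without it.

**Lemma 1 (LP upper bound).** $Z_{\mathrm{LP}}\ge\mathrm{OPT}$.

*Proof idea.* The expected assignment counts of the offline optimum satisfy (1)–(3). See Appendix A.1.

### 3.2 The Vector-Aware Best-Fit Algorithm

Fix an optimal LP solution $\mathbf z$ and a target $\gamma\in(0,1]$.

**Routing.** A request of type $v$ is *proposed* to at most one server, and server $u$ is chosen with probability $z_{uv}/\mu_v$. This is possible by (1). Thus $u$ receives a proposal of type $v$ at epoch $t$ with probability

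$$q_{uv,t}=p_{vt}\,\frac{z_{uv}}{\mu_v},\qquad\text{and}\qquad\sum_tq_{uv,t}=z_{uv}.\tag{4}$$

**Acceptance.** Fix a server and drop the index $u$. Let $\mathbf L_t$ be its load after epoch $t$, with $\mathbf L_0=\mathbf0$, and let $M_t=\max_dL_t^d$. Type $v$ *fits* at epoch $t$ if $\mathbf L_{t-1}+\mathbf s_v\le\mathbf1$.

Suppose the policy has been defined through epoch $t-1$. Epoch $t$ is *feasible* if $\Pr(v\text{ fits})\ge\gamma$ for every $v$ with $q_{v,t}>0$. In that case, since $M_{t-1}$ takes finitely many values, each such $v$ has a threshold $\tau\ge0$ and a number $\beta\in[0,1]$ with

$$\Pr(v\text{ fits},\,M_{t-1}>\tau)+\beta\,\Pr(v\text{ fits},\,M_{t-1}=\tau)=\gamma.\tag{5}$$

VABF accepts a fitting proposal of type $v$ if $M_{t-1}>\tau$. If $M_{t-1}=\tau$, it accepts with probability $\beta$, using a fresh coin. It rejects all other proposals, so capacities are never exceeded.

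### 3.3 Competitive Ratio and Analysis

**Theorem 1 (Dimension-only guarantee).** *Let $0<\gamma\le R^*(D)=1/(D+2+e^{-2})$. Under VABF with constant target $\gamma$, every epoch is feasible at every server, and*

$$\mathbb E[\mathrm{ALG}_{\mathrm{VABF}}]=\gamma Z_{\mathrm{LP}}\ge\gamma\,\mathrm{OPT}.$$

*In particular, this holds for $\gamma=R(D)$.*

The last assertion is the main theorem of WLY.

**Analysis plan.** Every request fits on an empty server, so it suffices to show that $\Pr(\mathbf L_t=\mathbf0)\ge\gamma$. A nonzero load lies either inside or outside a given box. Lemma 2 controls the first possibility and Lemma 3 the second. Proposition 1 combines them.

**Single-server stream.** At each epoch, the *outcome* at the fixed server is one proposal or none. The outcome at epoch $t$ is independent of $\mathbf L_{t-1}$. We need two properties of a feasible epoch.

- **(P1)** Conditional on being proposed, a type is accepted with probability $\gamma$. This follows from (5) and independence.
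- **(P2)** If a type is accepted with positive probability at load $\mathbf0$, then it is accepted at every nonzero load where it fits. Indeed, its threshold must be $\tau=0$.

If epochs $1,\dots,t$ are feasible, then (P1), (4) and (2) give

$$\mathbb E L_t^d=\gamma\sum_{i\le t}\sum_vq_{v,i}\,s_v^d\le\gamma\qquad\text{for all }d.\tag{6}$$

**Inside the boxes.** We measure probability in units of $\gamma$.

**Lemma 2 (Complementary boxes).** *Suppose epochs $1,\dots,t$ are feasible, where $t\ge0$. For any $\mathbf x\in[0,1]^D$, put*

$$a=\frac{\Pr(\mathbf0\ne\mathbf L_t\le\mathbf x)}\gamma,\qquad b=\frac{\Pr(\mathbf0\ne\mathbf L_t\le\mathbf1-\mathbf x)}\gamma.$$

*Then $\min\{a,b\}\le e^{-|a-b|}$.*

*Proof idea.* A box gains probability only when a request from that box is accepted at load $\mathbf0$. By (P2), that request is also accepted at every load in the other box, and (P1) then limits the gain. Appendix A.2 gives the induction.

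**Outside the boxes.** The next lemma does not involve the policy.

**Lemma 3 (Balanced thresholds).** *Let $\mathbf L$ be a random vector in $[0,1]^D$ with $\mathbb EL^d\le\gamma$ for all $d$. There are $\mathbf x\in[0,1]^D$ and $\delta\in[-1,1]$ such that*

$$\Pr(\mathbf L\not\le\mathbf x)\le\gamma(D+\delta),\qquad\Pr(\mathbf L\not\le\mathbf1-\mathbf x)\le\gamma(D-\delta).$$

*Proof idea.* In each coordinate, some pair of complementary thresholds has tail probabilities that sum to at most $2\gamma$. We give the larger tail to the box whose total is smaller so far. Appendix A.3 gives the details.

**From the two lemmas to constant targets.**

**Proposition 1 (Feasible constant targets).** *If $0<\gamma\le R^*(D)$, then every epoch is feasible.*

*Proof.* Suppose epochs $1,\dots,t$ are feasible, where $0\le t<T$. By (6), Lemma 3 applies to $\mathbf L_t$ and supplies $\mathbf x$ and $\delta$. Let $a$ and $b$ be as in Lemma 2. After replacing $(\mathbf x,\delta)$ by $(\mathbf1-\mathbf x,-\delta)$ if necessary, we have $g=b-a\ge0$, and hence $a\le e^{-g}$. Then

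$$\begin{aligned}
\frac{\Pr(\mathbf L_t\ne\mathbf0)}\gamma
&\le\min\{a+D+\delta,\ b+D-\delta\}\\
&=D+a+\min\{\delta,\ g-\delta\}\\
&\le D+e^{-g}+\min\{1,\ g/2\}\\
&\le D+1+e^{-2}.
\end{aligned}\tag{7}$$

The last step is immediate for $g\ge2$. On $[0,2]$, the function $e^{-g}+g/2$ is convex and has endpoint values $1$ and $1+e^{-2}$.

It follows that $\Pr(\mathbf L_t=\mathbf0)\ge1-\gamma(D+1+e^{-2})\ge\gamma$. Every type fits at load $\mathbf0$, so epoch $t+1$ is feasible. ∎

**From a single server to the network.**

*Proof of Theorem 1.* Proposition 1 applies to each server, and each request is proposed to at most one server. By (P1), (4) and Lemma 1,

$$\mathbb E[\mathrm{ALG}_{\mathrm{VABF}}]=\sum_t\sum_{(u,v)\in E}\gamma\,q_{uv,t}\,w_{uv}=\gamma Z_{\mathrm{LP}}\ge\gamma\,\mathrm{OPT}.$$

It remains to check that $R(D)\le R^*(D)$. The denominator $2D+1+e^{-2D}$ equals $D+2+e^{-2}$ for $D=1$ and exceeds $D+3$ for $D\ge2$. Also, $(7D+8.056)/4>D+2+3/4>D+2+e^{-2}$ for every $D\ge1$. ∎

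*Where the improvement comes from.* Without the balancing step in Lemma 3, we would know only that $|\delta|\le D$. The computation (7) would then end in $2D+e^{-2D}$, which gives the first term of $R(D)$. Balancing makes this one bound strong enough to cover the second term too.

## 4 Tightness of the Acceptance Target

The constant in Theorem 1 cannot be increased, even with constraints (3) in the LP. This fact is not needed for the theorem.

**Proposition 2 (Limit on constant targets).** *For every $D\ge1$ and $\gamma\in(R^*(D),1]$, there is a single-server instance with $D$ coordinates on which VABF with constant target $\gamma$ reaches an infeasible epoch.*

*Proof idea.* Mutually exclusive acceptances occupy probability close to $\gamma(D+1)$. A tiny initial request makes the server nonempty with additional probability close to $\gamma e^{-2}$. A final request needs an empty server. The instance combines the one-dimensional tight example of JMZ with the unit-coordinate requests of WLY (Section 4.2), modified to satisfy (3). Appendix B gives the construction.

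## 5 Conclusion

The dimension-only guarantee of VABF follows from one invariant, applied to one pair of complementary boxes. The same argument identifies $1/(D+2+e^{-2})$ as the largest constant target that the policy can always meet. We have not revisited the instance-specific targets of WLY. We also leave open whether another policy attains their upper bound $1/(D+2)$ relative to the LP (1)–(3).

## Appendix A. Proofs for Vector-Aware Best-Fit

### A.1 Proof of Lemma 1

Let $N_{uv}$ count the type-$v$ requests that an optimal offline allocation assigns to $u$. On every arrival sequence, these counts satisfy (2). They also satisfy (3), because two sizes above $1/2$ cannot share a coordinate. Finally, $\sum_uN_{uv}$ is at most the number of type-$v$ arrivals, whose mean is $\mu_v$. Hence $z_{uv}=\mathbb EN_{uv}$ is a feasible LP solution of value $\mathrm{OPT}$. ∎

### A.2 Proof of Lemma 2

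Let $A$ and $B$ be the sets of nonzero vectors in $[\mathbf0,\mathbf x]$ and $[\mathbf0,\mathbf1-\mathbf x]$, respectively. We use induction on $t$. Initially $a=b=0$, and the claim holds.

Let $a,b$ be the values before a feasible epoch. By symmetry, assume that $g=b-a\ge0$. The induction hypothesis is then $a\le e^{-g}$.

Condition on the outcome of the epoch. This does not change the law of the preceding load. Let $a',b'$ be the conditional probabilities that the new load lies in $A$ and in $B$, divided by $\gamma$. We claim that

$$a'\le1\qquad\text{and}\qquad(e^g-1)\,a'+b'\le1+g.\tag{8}$$

If there is a proposal, let $\mathbf s$ be its vector. Let $\gamma\sigma$ be the conditional probability that the preceding load is $\mathbf0$ and the proposal is accepted. Loads never decrease, so the load can enter $A$ only from $\mathbf0$, and only if $\mathbf s\in A$. The same holds for $B$. There are three cases.

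1. *There is no proposal, or $\sigma=0$, or $\mathbf s\notin A\cup B$.* Then $a'\le a\le1$ and $b'\le b$. Hence $(e^g-1)a'+b'\le e^ga+g\le1+g$.

2. *$\sigma>0$ and $\mathbf s\in A$.* The proposal fits at every load in $B$, so (P2) and (P1) give $\sigma+b\le1$. Thus $a'\le a+\sigma\le1-g$ and $b'\le b+\sigma\le1$. Hence $(e^g-1)a'+b'\le e^g(1-g)+g\le1+g$.

3. *$\sigma>0$ and $\mathbf s\in B\setminus A$.* The proposal fits at every load in $A$. By (P2) it is accepted at all of them, and (P1) gives $\sigma+a\le1$. Since $\mathbf s\not\le\mathbf x$, every acceptance produces a load outside $A$. Thus $a'=0$ and $b'\le b+\sigma\le1+g$.

This proves (8). Both inequalities are linear in $(a',b')$, so they remain true after averaging over the outcome. From now on, let $a',b'$ denote the unconditional values, and put $g'=b'-a'$. We use $1+y\le e^y$ in each of the two remaining steps.

If $g'\ge0$, the second inequality in (8) gives

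$$a'\le e^{-g}(1+g-g')\le e^{-g'}.$$

If $g'<0$, the first inequality gives

$$b'=a'+g'\le1+g'\le e^{g'}.$$

In both cases $\min\{a',b'\}\le e^{-|g'|}$. ∎

### A.3 Proof of Lemma 3

For each coordinate $d$,

$$\int_0^1\bigl[\Pr(L^d>x)+\Pr(L^d>1-x)\bigr]\,dx=2\,\mathbb EL^d\le2\gamma.$$

Choose $x^d\in[0,1]$ at which the integrand is at most $2\gamma$. Then there is $\delta_d\in[-1,1]$ with

$$\Pr(L^d>x^d)\le\gamma(1+\delta_d),\qquad\Pr(L^d>1-x^d)\le\gamma(1-\delta_d).$$

Replacing $(x^d,\delta_d)$ by $(1-x^d,-\delta_d)$ only exchanges these two inequalities. For $d=2,\dots,D$ in turn, make this replacement if necessary so that $\delta_d(\delta_1+\dots+\delta_{d-1})\le0$. All partial sums then lie in $[-1,1]$. Put $\delta=\sum_d\delta_d$. A union bound over the coordinates gives both claims. ∎

## Appendix B. Proof of Proposition 2

*Construction.* Fix $n\ge1$, and put $p=1/(n+1)$ and $\rho=np<1$. Let $\omega>0$ satisfy $(n+2)\omega<1/2$. All rewards equal one, and requests arrive independently in the following order.

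1. A *tiny* request $\omega\mathbf1$ arrives with certainty.
2. There are $n$ rounds of two epochs each. In each round, a *half* request $(1/2,\omega,\dots,\omega)$ arrives with probability $p$, and then a tiny request arrives with certainty.
3. In each of the next $n$ epochs, a request $(1/2+\omega,\omega,\dots,\omega)$ arrives with probability $p$.
4. For each $d=2,\dots,D$, a request of size $1$ in coordinate $d$ and $\omega$ elsewhere arrives with probability $\rho$.
5. The request $\mathbf1$ arrives with probability $\omega$.

At $z_v=\mu_v$, every left-hand side in (2) and (3) tends to $\rho<1$ as $\omega\to0$. Fix $\omega$ small enough that this solution is feasible. It is then the unique optimum, so every arriving request is proposed. Suppose that all epochs are feasible for the target $\gamma$.

*No path accepts two non-tiny requests.* We first show by induction that, after each round, a path has accepted at most one half request, and that its first coordinate exceeds $1/2$ if it has accepted one.

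By the induction hypothesis, the half request of the current round does not fit on a path that already holds one. Just before the round's tiny request, the paths holding a half request have total probability at most $\gamma\rho<\gamma$, by (P1). These paths have maximum load at least $1/2$, and the tiny request fits on them. All other paths have maximum load below $1/2$. The threshold in (5) is therefore below $1/2$. Every path holding a half request accepts the tiny request, which completes the induction.

A request in step 3 does not fit with any earlier non-tiny request. A request in step 4 or 5 fits only on an empty server. This proves the claim.

*The final epoch.* By the claim and (P1), some non-tiny request is accepted in steps 2–4 with probability exactly $\gamma\rho(D+1)$.

With probability $\gamma(1-p)^{2n}$, the first tiny request is accepted and no non-tiny request arrives in steps 2 and 3. On this event the server is nonempty and accepts only tiny requests. The two events are therefore disjoint.

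The final request needs an empty server, so feasibility of its epoch requires

$$\gamma\le1-\gamma\rho(D+1)-\gamma(1-p)^{2n}.$$

As $n\to\infty$, we have $\rho\to1$ and $(1-p)^{2n}\to e^{-2}$. If $\gamma>R^*(D)$, the inequality fails for all large $n$. ∎
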